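\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Hl}{H^1_{\rm loc}}
\newcommand{\Gal}{{\rm Gal}}

\begin{document}

\title{On the local-global divisibility over abelian varieties, without a cohomological hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

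\begin{abstract}
Let $\A$ be an abelian variety over a number field $k$ and let $p$ be a prime. Suppose that $\Gal(k(\A[p])/k)$ has an element of order dividing $p-1$ that fixes no point of order $p$. We prove that the local-global divisibility by every power of $p$ holds for $\A(k)$. Gillibert and Ranieri proved this when $H^1(\Gal(k(\A[p])/k),\A[p])=0$ and raised the problem of removing that hypothesis. We remove it for all primes, all dimensions and all number fields. The proof uses the classification of finite simple groups. The underlying statement on finite groups fails for every other order prime to $p$. In the Appendix we apply the result to a question of Cassels.
\end{abstract}

\section{Introduction}

Let $\A$ be an abelian variety over a number field $k$ and let $p$ be a prime. We study the following question.

\medskip\noindent{\sc Problem.} \emph{If a point of $\A(k)$ lies in $p^n\A(k_v)$ for almost every place $v$, does it lie in $p^n\A(k)$?}

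\medskip\noindent When the answer is yes, one says that the local-global divisibility by $p^n$ holds for $\A(k)$. For a finite group $G$ and a $G$-module $M$, let $\Hl(G,M)$ be the group of classes in $H^1(G,M)$ that vanish on every cyclic subgroup. Put $G_n=\Gal(k(\A[p^n])/k)$. The basic criterion is due to Dvornicich and Zannier \cite[Proposition 2.1]{DZ}.

\begin{pro}\label{dz}
If $\Hl(G_n,\A[p^n])=0$, the local-global divisibility by $p^n$ holds for $\A(k)$.
\end{pro}

For elliptic curves this group was studied in \cite{DZ3,PRV,LW}. In higher dimension, \c{C}iperiani and Stix \cite{CS} gave a criterion that compares $\A[p]$ with ${\rm End}(\A[p])$. Gillibert and Ranieri \cite[Theorem 2]{GR} proved the vanishing for all $n$ under two hypotheses: some $g\in G_1$ of order dividing $p-1$ fixes no point of order $p$, and $H^1(G_1,\A[p])=0$. They dispensed with the second one when $g$ normalizes a Sylow $p$-subgroup, and raised the problem of removing it in general \cite[Corollary 9 and Remark 16]{GR}. We know of no later solution; see \cite{DP} for a survey. We prove that the hypothesis is never needed.

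\begin{thm}\label{main}
Assume that $\A[p]^g=0$ for some $g\in G_1$ of order dividing $p-1$. Then, for all $n\ge1$, we have $\Hl(G_n,\A[p^n])=0$, and the local-global divisibility by $p^n$ holds for $\A(k)$.
\end{thm}

This is a special case of a theorem on finite groups.

\begin{thm}\label{groups}
Let $G$ be a finite group and $M$ a $G$-module of $p$-power order. If $M^g=0$ for some $g\in G$ of order dividing $p-1$, then $\Hl(G,M)=0$.
\end{thm}

The hypothesis that remains in Theorem \ref{main} can be read from one characteristic polynomial, without knowing $G_1$.

\begin{cor}\label{frob}
Let $v\nmid p$ be a place of good reduction. Suppose that the characteristic polynomial of Frobenius at $v$ splits into linear factors modulo $p$, and that $p\nmid\#\A(\F_v)$. Then the local-global divisibility by every power of $p$ holds for every abelian variety $k$-isogenous to $\A$.
\end{cor}

The element $g$ need not normalize a Sylow $p$-subgroup: consider a transposition of $S_p$ multiplied by a scalar $\lambda\ne\pm1$. We use the argument of \cite{GR} for $p$-groups normalized by $g$, and reduce everything else to a statement on simple groups, Theorem \ref{simple}. Its proof depends on the classification of finite simple groups. The sporadic groups and the Tits group are treated by inspection of the tables in \cite{Atlas,ABC}.

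In Section \ref{prelim} we state Theorem \ref{simple} and deduce the results above from it. Sections \ref{spor}, \ref{lie} and \ref{end} prove Theorem \ref{simple}. Section \ref{counter} shows that the condition on the order in Theorem \ref{groups} is optimal. The Appendix concerns the Tate-Shafarevich group.

\section{Algebraic preliminaries}\label{prelim}

\subsection{Cocycles and affine actions}

Put $\F=\overline{\F}_p$. Our modules are finite $p$-groups or finite-dimensional $\F$-vector spaces. A cocycle $Z\colon G\to M$ defines an action $x\mapsto\gamma x+Z_\gamma$ on an affine space $\Omega$ with direction $M$. Its class vanishes on a subgroup exactly when that subgroup has a fixed point. A $p'$-subgroup $R$ fixes the barycentre $e_Rx$ of each of its orbits, and a group has a fixed point as soon as a Sylow $p$-subgroup has one.

Let $g$ be a $p'$-element with $M^g=0$. It has a unique fixed point, which we always call $o$, and the same is true in invariant subspaces and in quotients. Hence
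\begin{equation}\label{star}
\text{a subgroup normalized by $g$ that has a fixed point fixes $o$.}
\end{equation}
Suppose that $G$ does not fix $o$. Take the affine span of the orbit of $o$ and divide it by a maximal submodule of its direction. We call the result a \emph{simple section}. Its direction is a simple module, and $G$ still does not fix $o$.

\begin{lem}[Gillibert and Ranieri]\label{pgroup}
Suppose that $|g|$ divides $p-1$, and let $P$ be a $p$-subgroup normalized by $g$. If each element of $P$ has a fixed point, then $P$ fixes $o$.
\end{lem}

\begin{proof}
By \cite[Proposition 7]{GR}, $P$ is generated by cyclic subgroups normalized by $g$. Apply \eqref{star} to each of them.
\end{proof}

The next lemma is standard, and in it we do not assume that $M^g=0$.

\begin{lem}\label{comp}
Let $G$ act on $\Omega$, with simple direction $S$. Let $E=L_1\cdots L_k$ be a normal subgroup without fixed point, which is a central product of quasisimple groups. Put $S_i=[S,L_i]$.
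\begin{enumerate}
\item The centre of $E$ acts trivially, and $S=\bigoplus S_i$. If $S_i\ne0$, then $L_i$ has no fixed point on $\Omega_i=\Omega/\bigoplus_{l\ne i}S_l$.
\item Let $j$ be the length of the orbit of $L_i$ under a $p'$-element $g$. If some $j$th root of unity is not an eigenvalue of $g$ on $S$, then $g^j$ has a unique fixed point on $\Omega_i$.
\end{enumerate}
\end{lem}

\begin{proof}
By Clifford's theorem, $S$ is a sum of conjugate simple $E$-modules $S'$, all with $H^1(E,S')\ne0$. They are non-trivial because $E$ is perfect, and $Z(E)$ acts trivially on them. So $Z(E)$ acts on $\Omega$ by translations in $S^E=0$.

If $L_i$ acts non-trivially on $S'$ and $l\neq i$, then $H^1(E,S')$ embeds in $H^1(L_i,S')^{L_l}$. Thus $L_l$ has a trivial composition factor on $S'$, and so acts trivially on it. It follows that $\Omega=\prod\Omega_i$, with $L_l$ acting trivially on $\Omega_i$ for $l\ne i$. The $L_i$ with $S_i\ne0$ are conjugate, which gives 1. For 2, a non-zero vector of $S_i$ fixed by $g^j$ generates the regular representation of $\gen g/\gen{g^j}$.
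\end{proof}

Call a group on which $g$ acts \emph{tame} if it has a $g$-invariant normal series whose factors are $p'$-groups or central products of quasisimple groups. A group with no composition factor of order $p$ is tame.

\begin{thm}\label{simple}
Let $p\ge5$, and let $\gen g$ have order dividing $p-1$ and act on a non-abelian simple group $L$. Let $L\rtimes\gen g$ act on an affine space, with $g$ having a unique fixed point $o$. Suppose that $L$ does not fix $o$, but every proper $g$-invariant tame subgroup of $L$ does. Then $g$ induces an automorphism of order $p-1$ and normalizes a Sylow $p$-subgroup of $L$.
\end{thm}

We assume this theorem for the rest of the section.

\begin{cor}\label{tame}
If $p\ge5$, $M^g=0$ and $|g|$ is a proper divisor of $p-1$, then every tame subgroup normalized by $g$ fixes $o$.
\end{cor}

\begin{proof}
Take a counterexample $X$ of least order, among all actions. A proper non-trivial term $X_1$ of its series would fix $o$, and $X/X_1$ acting on $\Omega^{X_1}$ would be a smaller counterexample. So $X$ is a central product of quasisimple groups. Lemma \ref{comp}, applied to a simple section, shows that $X$ is simple. This contradicts Theorem \ref{simple}.
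\end{proof}

\subsection{Cycles of permutations}

\begin{lem}\label{cycle}
Let $\Gamma=N\gen h$ be finite, with $N$ normal. Suppose that $N$ has a unique maximal normal subgroup $N_1$, of prime index $p\ge5$, and that $h$ acts on $N/N_1$ with order $e$. If $\Gamma$ acts on a finite set $I$ and $N$ acts non-trivially, then $h$ has a cycle of length divisible by $e$.
\end{lem}

\begin{proof}
We use induction on $|I|$, and may assume that $\Gamma$ is transitive and faithful. Suppose that there is a non-trivial system of $k$ blocks. If $N$ moves a block, apply induction to the set of blocks. Otherwise $h$ permutes the blocks cyclically, and we apply induction to $N\gen{h^k}$ acting on one block.

So let $\Gamma$ be primitive. We are done if $h$ has a cycle of length $|h|$. If not, Guest and Spiga \cite[Theorem 1.1]{GS} show that $A_a^b\le\Gamma\le S_a\wr S_b$ with $a\ge5$, in a product action on $I=\Delta^b$. Since $N$ contains $A_a^b$ and has a quotient of order $p$, it moves one of the $b$ coordinates. By induction, $h$ has a cycle of coordinates whose length $j$ is divisible by $e$. On these coordinates it is conjugate to $(x_1,\dots,x_j)\mapsto(\pi x_j,x_1,\dots,x_{j-1})$. If $\pi x\ne x$, the orbit of $(x,\dots,x)$ has length divisible by $j$. If $\pi=1$, use $(x',x,\dots,x)$ with $x'\ne x$.
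\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{groups}}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $G$ act on $\Omega$ so that each element has a fixed point. We must show that $G$ fixes $o$. If $p=2$, then $M=0$. If $p=3$, then $g$ acts on $M$ as $-1$. No element acts as a non-zero translation, so $g$ is central in the image of $G$, and we are done.

Let $p\ge5$ and take a counterexample with $|G|$ minimal. The stabilizer $H$ of $o$ contains every proper subgroup that contains $g$. Let $N$ be the subgroup generated by the $p$-elements. Then $N\not\le H$, so $G=N\gen g$. If $X\lhd G$ and $X\not\le H$, then $G=X\gen g$, and so $X\ge N$. Hence the normal subgroups of $G$ properly contained in $N$ generate a subgroup $N_1\le H$, and $N/N_1$ is a chief factor.

\emph{Suppose that $N/N_1=L_1\times\dots\times L_k$ is non-abelian.} The element $g$ permutes the simple factors cyclically. Apply Lemma \ref{comp} to a simple section of $\Omega^{N_1}$. On $\Omega_1$, the group $L_1$ has no fixed point and $g^k$ has a unique one. If $X<L_1$ is $g^k$-invariant, then $\gen{X,g}$ is proper in $G/N_1$, so $X$ fixes $o$. By Theorem \ref{simple} we can take for $X$ a Sylow $p$-subgroup of $L_1$. Then $L_1$ has a fixed point, a contradiction.

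\emph{So $N/N_1$ is an abelian $p$-group.} As $g$ is diagonalizable on every $\F_p$-module, $N/N_1$ has order $p$, and $N_1$ is the unique maximal normal subgroup of $N$. Let $\chi\colon G/N\to\F_p^*$ give the action on $N/N_1$, and let $e$ be its order. We have $e>1$, since otherwise $N$ commutes with $g$ on $\Omega^{N_1}$ and fixes $o$.

\smallskip\noindent\emph{Claim. Let $S$ be a simple $\F_pG$-module which is not a power of $\chi$. If $H^1(G,S)\ne0$, then every $e$th root of unity is an eigenvalue of $g$ on $S$.}

\smallskip Suppose not, and let $\overline G$ be the image of $G$ in the affine action given by a non-zero class. If $\overline G$ contains a non-zero translation, it contains all translations. The stabilizer of a point fixed by $g$ is then maximal, so it equals $H$, and this forces $S\cong N/N_1=\chi$. Hence $\overline G$ is faithful on $S$. A minimal normal subgroup $E$ of $\overline G$ has $S^E=0$, so it has no fixed point. Thus $E=L_1\times\dots\times L_k$ is non-abelian of order divisible by $p$, and it lies in the image of $N$.

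By Lemma \ref{comp} and Corollary \ref{tame}, no cycle of $g$ on the $L_i$ has length divisible by $e$. By Lemma \ref{cycle}, $N$ normalizes each $L_i$. Therefore $g$ permutes them cyclically and $e\nmid k$. The image of $N$ in ${\rm Out}(L_1)$ is generated by $p$-elements and has $N/N_1$ as its only simple quotient, and $g^k$ acts non-trivially on this quotient. Modulo diagonal automorphisms, the $p$-elements of ${\rm Out}(L_1)$ are central, as $p\ge5$. So $N$ induces inner-diagonal automorphisms, and $L_1$ is $L_n(q)$ or $U_n(q)$ with $p\mid n$.

By Lemma \ref{torus} below, whose proof is independent of this section, $g^k$ normalizes a proper parabolic subgroup $P$ of $L_1$. The normalizer $J$ of $\prod_{i<k}P^{g^i}$ contains $g$, and $\overline G=EJ$. Both $J$ and $E\gen g$ are proper subgroups, so their preimages lie in $H$. This contradiction proves the Claim.

\smallskip Let $\psi$ be a composition factor of $M$ which is not a power of $\chi$. The Claim, applied to $\psi^*\otimes\chi^i$ and $\psi\otimes\chi^{-i}$, gives ${\rm Ext}^1(\psi,\chi^i)={\rm Ext}^1(\chi^i,\psi)=0$ for all $i$. Hence $M=M'\oplus M''$, where the composition factors of $M'$ are powers of $\chi$ and those of $M''$ are not. The case $i=0$ gives $H^1(G,M'')=0$, so we may assume $M=M'$. Then $N$ acts on $\Omega$ through a $p$-group, and it fixes $o$ by Lemma \ref{pgroup}. This is the final contradiction.
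\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{frob}]
The kernel of $G_n\to G_1$ is a $p$-group, so $g$ lifts to an element of the same order. The lift fixes no non-zero point of $\A[p^n]$. Apply Theorem \ref{groups} and Proposition \ref{dz}. For the corollary, take for $g$ the $p'$-part of a Frobenius element at $v$. Its characteristic polynomial is invariant under isogeny.
\end{proof}

\section{Alternating and sporadic groups}\label{spor}

We begin the proof of Theorem \ref{simple}. Passing to simple sections and extending scalars, we may assume that the direction $S$ is a simple module over $\F$. The centralizer of $L$ in $L\rtimes\gen g$ is central, so it fixes the orbit of $o$ pointwise and acts trivially. From now on we therefore have
\[
G=L\gen g\le{\rm Aut}(L),\qquad m=|g|\ \text{divides}\ p-1,\qquad S^g=0,\qquad H^1(L,S)\ne0 .
\]
The module $S$ is faithful, $p$ divides $|L|$, and $m\ge3$. The stabilizer $H$ of $o$ does not contain $L$, but contains every proper $g$-invariant tame subgroup of $L$.

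\subsection{Alternating groups}

Let $L=A_n$ and $g\in S_n$, so that $m<p\le n$. Stabilizers of subsets and of partitions are tame. If $g$ has at least three cycles, the stabilizers of their supports generate $L$. So $g$ has two cycles, of lengths $a\le b$, and $m<a+b$ forces $a\mid b$. If $a>1$, then $g$ preserves a partition into $a$ equal parts, each meeting both cycles. Its stabilizer and that of a cycle generate $L$. Hence $a=1$, $n=p$ and $g$ is a $(p-1)$-cycle, which normalizes a Sylow $p$-subgroup.

If $n=6$ and $g\notin S_6$, then $p=5$, $m=4$ and $G=M_{10}$. Here $g$ lies in the two maximal subgroups $3^2{:}Q_8$ and $SD_{16}$, which is impossible.

\subsection{Sporadic groups}

Let $L$ be sporadic or the Tits group. We reach a contradiction whenever $G$ is generated by proper subgroups that contain $g$ and have no composition factor of order $p$. The data below are from \cite{Atlas}.

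If $m$ is a power of $2$, then a Sylow $2$-subgroup of $G$ lies in two maximal subgroups of this kind, except for the Tits group with $p=5$. In that case $m=4$, and the tables of \cite{ABC} give $\varphi(1)+\varphi(g^2)+2\,{\rm Re}\,\varphi(g)>0$ for each faithful irreducible Brauer character $\varphi$. So $S^g\neq0$.

Now let $m$ have an odd prime divisor. If $m$ is odd and $g$ commutes with an involution $z$, it suffices to find the subgroups, or a fixed vector, for $gz$, whose order still divides $p-1$. We make this replacement. Consider the subgroups $N_G(\gen x)$, for $x\in C_G(g)$ of prime order, which have no composition factor of order $p$. Comparison with the lists of maximal subgroups shows that they generate $G$, except possibly in the cases of the table and in three further cases. The table gives two maximal subgroups containing $g$.

\begin{center}\small
\begin{tabular}{lll|lll}
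$G$&$g$&subgroups&$G$&$g$&subgroups\\\hline
$M_{11}$&$5$&$M_{10},\ S_5$&$J_3$&$3B,\ 9$&$L_2(17),\ L_2(19)$\\
$M_{12}$&$10$&$M_{10}{:}2,\ 2\times S_5$&$HS$&$5C$&$M_{22},\ U_3(5){:}2$\\
$M_{12}.2$&$10$&$L_2(11){:}2,\ (2^2\times A_5){:}2$&$McL$&$5B$&$M_{22},\ U_3(5)$\\
$M_{22}$&$5,\ 6$&$2^4{:}A_6,\ 2^4{:}S_5$&$Co_3$&$22$&$McL{:}2,\ 2\times M_{12}$\\
$M_{22}.2$&$10$&$L_2(11){:}2,\ 2^5{:}S_5$&$Co_2$&$11$&$McL,\ M_{23}$\\
$M_{23}$&$5,\ 11$&$M_{22},\ M_{11}$&$Ru$&$14$&$L_2(29),\ (2^2\times Sz(8)){:}3$\\
$M_{24}$&$10,\ 11$&$M_{22}{:}2,\ M_{12}{:}2$&$O'N$&$15$&$L_2(31),\ (3^2{:}4\times A_6).2$\\
$J_2$&$6B$&$L_3(2){:}2,\ A_4\times A_5$&$HN,\ Th$&$9$&two $3$-locals of $3'$-index
\end{tabular}
\end{center}

The further cases are $(G,m,p)=(\mathbb M,29,59)$, $(\mathbb B,46,47)$ and $(Ly,33,67)$. For them we use that elements of order $29$ in $3.Fi_{24}'$, of order $23$ in $Co_2$ and of order $11$ in $McL$ have the eigenvalue $1$ in every complex irreducible representation.

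In $\mathbb M$, the element $g$ lies in the $p'$-subgroup $3.Fi_{24}'$, so $S^g\ne0$.

In $\mathbb B$, the fixed space of $g^{23}$ is a non-zero module for the $p'$-group $2^{22}.Co_2$. The element $g$ has order $23$ in this group and fixes no non-trivial character of $2^{22}$. So it has a fixed vector, whether or not $2^{22}$ acts trivially.

In $Ly$, the element $g^{11}$ lies in the maximal subgroups $3.McL{:}2$ and $2.A_{11}$. Both are $p'$-groups, so it cannot have a unique fixed point. Its fixed space in $S$ is then a non-zero module for $McL$, and again $S^g\ne0$.

\section{Groups of Lie type}\label{lie}

\subsection{Notation}

Let $L=O^{r'}(\bG^F)$, where $\bG$ is simple of adjoint type in characteristic $r$, with root system $\Sigma$ and Weyl group $W$. We omit the groups isomorphic to alternating groups, and regard $L_3(2)$ as $L_2(7)$. We use freely the standard facts on automorphisms, centralizers and parabolic subgroups in \cite[Chapters 2--4]{GLS}, and Zsigmondy's theorem. The cyclotomic polynomials are denoted by $\Phi_n$.

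The group $\gen g$ lifts to an abelian group $\E$ of abstract automorphisms of $\bG$, with $\E/\gen F=\gen g$. After changing the generator $g$, we can write
\[
\E=\gen y\times\gen{F_0},\qquad F_0^f=yF,\qquad m=f|y| .
\]
Here $y$ is an algebraic automorphism of finite order, and $F_0$ is a Steinberg endomorphism inducing $g$. The parameters of $F_0$ and $F$ are $q_0$ and $q=q_0^f$. A subgroup is \emph{stable} if it is $\E$-invariant. A semisimple element is \emph{regular} if its connected centralizer is a torus. The next lemma does not involve $S$.

\begin{lem}\label{torus}
Suppose that $g$ normalizes no proper parabolic subgroup of $L$.
\begin{enumerate}
\item The group $\bD=C_\bG(y)^\circ$ is a torus and $\bT=C_\bG(\bD)$ is a stable maximal torus. Either $y$ is a regular element of $\bT^{F_0}$, or $y$ is outer and acts on $\Sigma$ as a diagram automorphism, with $\gen y\cap\bT\le\bD^{F_0}$.
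\item The map $F_0$ acts on the cocharacters of $\bT$ as $q_0w$, where $w$ has finite order and fixes no non-zero cocharacter of $\bD$.
\item Every prime $\ell\ge5$ dividing $|W|$ satisfies $\ell\le|y|$. In particular $p\nmid|W|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\bD$ is not a torus, then $g$ centralizes a non-trivial $r$-element of $\bD^{F_0}$, and the Borel--Tits theorem gives an invariant parabolic subgroup. On the derived group of $C_\bG(\bD)$, the automorphism $y$ has finitely many fixed points, so this group is trivial \cite[10.12]{St}. A generic cocharacter of $\bD$ defines a base preserved by $y$, and $\bT^y=\bD$ since $\bG$ is adjoint. A cocharacter as in 2 would define a stable parabolic subgroup.

For 3, note that $\Sigma$ contains $A_{\ell-1}$, with roots $\varepsilon_i-\varepsilon_j$. If $y$ is inner, the $\ell$ values $(\varepsilon_i-\varepsilon_1)(y)$ are distinct. If $y$ is outer, then $y^2\in\bT$. On a $y$-invariant maximal unipotent subgroup of $C_\bG(y^2)^\circ$, the involution $y$ has finitely many fixed points, so that subgroup is abelian. Hence each value $(\varepsilon_i-\varepsilon_1)(y^2)$ occurs at most twice, and $\ell\le2|y^2|=|y|$.
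\end{proof}

\subsection{The case $r=p$}

{\bf No invariant parabolic subgroup.} Use Lemma \ref{torus}, and let $\zeta\in\F_p$ have order $|y|$. Consider the affine functions $\omega+j/|y|$, where $j$ is an integer and $\omega$ is a non-zero weight of $\bD$ on the $\zeta^j$-eigenspace of $y$ in the Lie algebra. They form an irreducible affine root system, which is twisted if $y$ is outer \cite[Chapter 8]{Kac}. None of them vanishes at the origin.

As $\zeta\in\F_p$, the map $F_0$ preserves each eigenspace. So $w$ preserves the alcove containing the origin, and by Lemma \ref{torus}(2) it is transitive on the vertices. The only affine diagram with a transitive automorphism is the untwisted $A_{n-1}$. Thus $\bG^{F_0}=PGL_n(q_0)$, and $y$ is a regular element of order $n$ in a Singer torus.

In a suitable basis $y$ is monomial and permutes the $n$ axes cyclically. The $F$-fixed points of the diagonal torus then form $\F_{q^n}^*/\F_q^*$, on which $g$ acts as the $q_0$th power. A Zsigmondy prime $z$ for $q_0^m-1$ gives a Frobenius subgroup $z{:}\gen g$ of $G$. Hence $S^g\ne0$, a contradiction.

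\medskip\noindent{\bf An invariant parabolic subgroup $P$.} By coprime action, $g$ also normalizes an opposite subgroup $P^-$. The sum of the corresponding fundamental coweights maps $\F_p^*$ isomorphically onto a subgroup $\Lambda\le\bG^F$ centralized by $g$.

Suppose that $g$ lies in a non-cyclic abelian $p'$-group of automorphisms normalizing $P$ and $P^-$. Then $O_p(P)$ and $O_p(P^-)$ are generated by their intersections with the groups $O^{p'}(C_L(a))$, for $a$ of prime order in that group. These are tame, so $L\le H$, which is false.

Applied to $\gen{g,\Lambda}$, this shows that $g\in\Lambda$. Applied to the $(p-1)$-torsion of a maximal split torus, it shows that $L$ is $L_2(q)$ or $U_3(q)$. In $U_3(q)$, the $g$-invariant subgroups $SU_2(q)$ and $\Omega_3(q)$ generate $L$. In $L_2(q)$, the $g$-invariant subgroups $L_2(p)$ generate $L$. Hence $L=L_2(p)$.

Now $g$ normalizes a Sylow $p$-subgroup, acting on it by some $\lambda\in\F_p^*$ of order $m$. The only simple $L$-module with non-zero $H^1$ has dimension $p-2$. The non-split extension of the trivial module by $S$ is a single Jordan block for the Sylow subgroup, so $g$ has eigenvalues $\lambda,\lambda^2,\dots,\lambda^{p-2}$ on $S$. Therefore $m=p-1$, as required.

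\subsection{Invariant parabolic subgroups when $r\ne p$}

From now on $r\ne p$. Brou\'e and Michel \cite{BM} proved that the Lusztig series labelled by $p$-elements form a union of blocks, called the unipotent blocks.

\begin{lem}\label{extend}
If $p\nmid[\bG^F:L]$, then $S$ extends to $\bG^F\gen g$, and the extension lies in the principal block of $\bG^F$.
\end{lem}

\begin{proof}
Let $L_0=G\cap\bG^F$. The constituents of $S|_{L_0}$ are conjugate and have non-zero $H^1$, so they lie in the principal block. No non-trivial character of $\bG^F/L_0$ lies in a unipotent block. So these characters permute regularly the blocks covering the principal block of $L_0$. Hence the principal component of the module induced from $S$ has dimension $\dim S$, and it extends $S$.
\end{proof}

Suppose that $g$ normalizes a proper parabolic subgroup. The subgroup generated by its $r$-elements is tame, so $H$ contains a Sylow $r$-subgroup of $L$. By the theorems of Tits and Borel--Tits, $H$ normalizes a proper parabolic subgroup $P$.

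Let $s\in\gen g$ have prime order different from $r$. The group $O^{r'}(C_L(s))$ is tame, so it lies in $P$. It has no non-trivial normal $r$-subgroup, so $s$ fixes only the identity in $O_r(P)$. Then $s$ normalizes exactly one opposite $P^-$ of $P$. It follows that $g$ normalizes $P^-$ and that $O_r(P^-)\le H$, which is absurd.

Thus $g$ is an $r$-element, and it normalizes a Sylow $r$-subgroup $U$ of $L$. It is transitive on the simple roots of $L$, since otherwise the $r$-elements of the proper invariant parabolic subgroups generate $L$. So $H\cap L\le N_L(U)$, and $L$ is one of
\[
L_2(q),\quad U_3(q),\quad Sz(q),\quad {}^2G_2(q),\quad\text{or, for $r=2$,}\quad L_3(q),\quad Sp_4(q).
\]
In this subsection $q$ is the order of the field in all cases. Put $Z=Z(U)$. If $y\notin Z$, then $y$ is $U$-conjugate to $yz$ for all $z$ in a subgroup $I\le Z$, as follows.
\begin{itemize}
\item For $y$ inner in types $A_2$ and $G_2$, we have $I=Z$.
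\item In type $B_2$, the element $y$ is regular unipotent and $[Z:I]=2$.
\item For $y$ outer in type $A_2$, the commutator with $y$ maps $C_{U/Z}(y)$ to $Z$ by a polynomial $a^2+ca$. So $[Z:I]\le2$.
\end{itemize}
If $y\in Z$, put $I=Z$. Note that $y^r\in Z$ whenever $y\in U$.

Let $\theta$ be a character of $Z$ that occurs in $S$, is trivial on $\gen y\cap Z$ and is non-trivial on $I$. If $y\notin Z$, its spectrum on the eigenspace $S_\theta$ is invariant under the $r$th roots of unity. The same holds for $y^r$ if $y^r\notin Z$. So $y$ has a fixed vector in $S_\theta$. If moreover $\theta$ has stabilizer $\gen y$ in $\gen g$, then $S^g\ne0$.

Such a $\theta$ exists when $q\notin\{r,4\}$. Except in $Sp_4(q)$, we have $|Z|=q$, and all non-trivial characters occur by Lemma \ref{extend}. At least $q/r$ characters are trivial on $\gen y\cap Z$. We discard those that are trivial or have a larger stabilizer: one if $f=1$, and $q^{1/r}$ otherwise. For $r=2$ we discard at most one more, on account of $I$.

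In $Sp_4(q)$, the group $Z$ is a product of two root groups interchanged by $g$. If the characters $(\theta_1,1)$ occur, the same count applies to $\theta_1$. Otherwise all $(\theta_1,\theta_2)$ with $\theta_1,\theta_2\ne1$ occur. Then choose $\theta_1$ with trivial Galois stabilizer, and choose $\theta_2$ among $q/2$ characters, avoiding three.

It remains to treat $q\in\{r,4\}$. The group $L_2(r)$ has no prime divisor $p>r$. In type $A_2$, if $y^r=1$, then $y$ lies in or centralizes a stable subgroup of type $A_1$, contradicting $H\cap L\le N_L(U)$. This settles $U_3(r)$. For $L_3(4)$ and $U_3(4)$ we have $m=4$, and only $g=y\in U_3(4)$ is left. There $I=Z$, and $\theta$ exists.

Finally let $L=Sp_4(4)$, so that $f=4$ and $y\in Sz(2)=5{:}4$. If $y=1$, then $g$ normalizes $Sp_4(2)$. Otherwise consider the stable maximal torus containing the subgroup of order $5$. Its normalizer in $L$ is $3^2{:}D_8$ if $|y|=2$, and $17{:}4$ if $|y|=4$. The first two cases contradict $H\cap L\le N_L(U)$. In the last one $m=16$ and $p=17$, and the conclusion of Theorem \ref{simple} holds.

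\section{End of the proof of Theorem \ref{simple}}\label{end}

We now assume that $r\ne p$ and that $g$ normalizes no proper parabolic subgroup, and we derive a contradiction. We keep the notation of Lemma \ref{torus}.

\subsection{Stable subsystems}

A \emph{stable subsystem} is the root system of a non-trivial stable semisimple subgroup normalized by $\bT$. Outside the Suzuki--Ree types, every non-empty closed subsystem invariant under $w$ and $y$ is stable.

Let $\bK$ be the product of one $F$-orbit of simple components of such a subgroup. Put $K=O^{r'}(\bK^F)$, and let $g_1=g^j$ generate the stabilizer of $\bK$ in $\gen g$. By Borel--Tits, $g_1$ normalizes no proper parabolic subgroup of $K$. So it has its own data $y_1$, $w_1$, $f_1$ and $Q=Q_0^{f_1}$. If there are $k$ components, permuted cyclically by $w$ and each preserved by $y$, then
\[
Q_0=q_0^k,\qquad j=(f,k),\qquad f_1=f/j .
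\]
Let $\sigma$ be a power of the automorphism induced by $g_1$, of order prime to $|y_1|$. Then $O^{r'}(C_K(\sigma))$ is a subfield subgroup with the same $y_1,w_1,Q_0$, and with $f_1/|\sigma|$ in place of $f_1$.

We call any of these groups, other than $L$ itself, a \emph{factor}. The $j$ conjugates of a factor under $\gen g$ commute with one another. Their product is tame, so it fixes $o$.

\begin{lem}\label{perm}
Let $K$ be a factor and $\Delta$ a $g_1$-invariant class of proper parabolic subgroups of $K$. The space $\F^\Delta$ of functions on $\Delta$ has a non-zero $K\gen{g_1}$-submodule $Y$ with $Y^{g_1}=0$. For each $P\in\Delta$, it contains a non-zero $P$-invariant function.
\end{lem}

\begin{proof}
For $P\in\Delta$, let $\lambda_P$ be the sum of the coroots in its unipotent radical (normalized to equal length in the Suzuki--Ree types). It defines a parabolic subgroup of $L$, with unipotent radical $R_P$. The conjugates of $\lambda_P$ under the relative Weyl group of $K$ have sum zero. So a root that is negative on $\lambda_P$ is positive on one of them. Hence the groups $R_P$ generate a subgroup containing two opposite unipotent radicals, that is, they generate $L$.

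Put $v_P=e_{R_P}o-o\in S$, and let $V$ be the span of these vectors. It is a quotient of the permutation module on $\Delta$. The group $K$ acts non-trivially on $V$, since otherwise all the $R_P$ would fix one point. The other conjugates of $K$ normalize $R_P$, so they act trivially on $V$. If $v\in V^{g_1}$, then $\sum_{i<j}g^iv\in S^g=0$, and hence $v\in V^K$. We take for $Y$ the dual of $V/V^K$.

Let $B\le P$ be a Borel subgroup of $K$. It has the same orbits on $\Delta$ as $O_r(B)$, so $Y^B$ is a non-zero module for the Hecke algebra. Let $Y_1$ be a simple submodule. Evaluation at $P$ is a non-zero linear form on $Y_1$, on which each generator $T_s$ belonging to $P$ acts by its parameter $q_s$. Characters of the Hecke algebra agree on $T_x$ and $T_{x^{-1}}$ \cite[\S8.2]{GP}, so $Y_1$ is self-dual. It therefore contains a function $u\ne0$ with $T_su=q_su$ for these $s$. This says that $u$ is $P$-invariant.
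\end{proof}

Every function in $Y$ has sum zero on each orbit $O$ of $g_1$, and $|O|\le m<p$. We apply this to the translates of $u$.

If $K$ is doubly transitive on $\Delta$, then $g_1$ \emph{is transitive on $\Delta$}. Indeed, an orbit avoiding $P$ would force $u$ to vanish away from $P$, and then also at $P$.

Suppose instead that $\Delta$ is the point set of a polar space of rank at least $2$, and that $O\neq\Delta$. Then $u$ takes different values on the points collinear and non-collinear with $P$, by the same argument. So the number of points of $O$ collinear with a point $x$ depends, modulo $p$, only on whether $x\in O$. As $|O|<p$, this is true of the number itself. By \cite{BKLP}, such a set is either a tight set or an $i$-ovoid. In the first case $|O|$ is a multiple of the number $\gamma$ of points of a maximal singular subspace. In the second, $O$ meets each such subspace in $i$ points and $|O|=i\nu$, where $\nu$ is the ovoid number. So \emph{every orbit length is divisible by $\gamma$ or by $\nu$}. We need these values:
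\begin{center}\small
\begin{tabular}{lll|lll}
&$\gamma$&$\nu$&&$\gamma$&$\nu$\\\hline
$SU_\ell$, $\ell$ odd&$(Q^{\ell-1}-1)/(Q^2-1)$&$Q^\ell+1$&$Sp_6$&$Q^2+Q+1$&$Q^3+1$\\
$SU_4$&$Q^2+1$&$Q^3+1$&$Sp_8$&$(Q+1)(Q^2+1)$&$Q^4+1$\\
$\Omega_6^-$&$Q+1$&$Q^3+1$&$\Omega_8^+$&$(Q+1)(Q^2+1)$&$Q^3+1$\\
$\Omega_6^+$&$Q^2+Q+1$&$Q^2+1$&$\Omega_8^-$&$Q^2+Q+1$&$Q^4+1$
\end{tabular}
\end{center}

In types $B$, $C$ and $D$ without triality, $w$ is a signed permutation, and we call its cycles \emph{blocks}. They are negative cycles, except that for $y$ outer we disregard the sign of the block of size $1$ on which $y$ acts.

\begin{lem}\label{factors}
Let $K$ be a factor.
\begin{enumerate}
\item If $K$ has type $A_{d-1}$ and $y_1$ is inner, then $w_1$ is a Coxeter element and $g_1$ induces an automorphism of order $(Q^d-1)/(Q-1)$, transitive on points. Moreover $f_1=1$, unless $(d,Q_0,f_1)=(2,2,3)$.
\item $K$ does not have type $A_3$ with $y_1$ outer.
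\item If $y_1$ is inner, $K$ does not have type $C_3$ with blocks $(2,1)$, type $D_4$ with blocks $(2,1,1)$, or type $C_4$ or $D_4$ with blocks $(4)$ or $(2,2)$.
\item If $K$ is a Suzuki group, it is $Sz(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m_1=f_1|y_1|$ be the order of $g_1$ on $K$.

1. If $w_1$ lies in the Weyl group, it is a Coxeter element and $K$ is linear. Transitivity shows that $(Q^d-1)/(Q-1)$ divides $f_1(Q_0^d-1)/(Q_0-1)$, which gives the assertion.

Otherwise $d\ge3$ and $-w_1$ is a permutation whose cycles have odd length. Passing to a smaller factor, we may assume that $d=3$ and $w_1=-1$, or that $d=\ell$ is an odd prime and $-w_1$ is an $\ell$-cycle. In the first case $f_1\in\{1,3\}$, by what we proved for $A_1$. In the second $|y_1|$ is odd, and we pass to a subfield factor with $f_1$ odd. So $K$ is unitary. If $d=3$, then $m_1<Q^3+1$, and $g_1$ is not transitive on the isotropic points. If $\ell\ge5$, then $m_1$ divides $f_1\Phi_\ell(-Q_0)<\nu$. A Zsigmondy prime for $Q_0^{f_1(\ell-1)}-1$ divides $\gamma$ but not $m_1$. In the exceptional case $Q=2$, $\ell=7$, we have $\gamma=21$ and $m_1=43$.

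2. The roots fixed by $y_1$ form $A_1^2$. Put $b=1$ if $w_1$ preserves each component, and $b=2$ otherwise. Then $|y_1|$ divides $2(Q_0^b+1)$. By 1, $m_1$ divides $4(Q+1)$, unless $b=2$ and $f_1=1$. The rows $SU_4$ and $\Omega_6^+$ exclude the first possibility.

So $m_1$ divides $2(Q^2+1)$. By 1, $g_1$ is transitive on the $Q^2+1$ singular points of a $4$-dimensional subspace of the orthogonal module. This excludes $\Omega_6^-$. For $\Omega_6^+$, every orbit is an $i$-ovoid for some $i$. Let $V\subset\mathbb C^\Delta$ be the constituent spanned by the differences of characteristic functions of planes. It is orthogonal to all orbits, so $V^{g_1}=0$. By the Klein correspondence, $V$ is the $PGL_4(Q)$-module of functions with sum zero on $\mathbb P^3(\F_Q)$. It contains every non-trivial character of the stable Singer torus. A character of order $Q+1$ is trivial on $g_1^2$ and is inverted by $g_1$. Hence $V^{g_1}\ne0$, a contradiction.

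3. For $(2,1)$ and $(2,1,1)$, part 1 gives $f_1=1$. Then $m_1$ divides $(Q+1)(Q^2+1)$, which the rows $Sp_6$ and $\Omega_8^-$ exclude. For $(2,2)$, and for $(4)$ with $f_1>1$, part 1 shows that $f_1$ divides the block size. The group is then $Sp_8$ or $\Omega_8^+$, and $m_1<Q^3+1$. For $(4)$ with $f_1=1$, the order $m_1$ divides $Q^4+1$, so the orbits are ovoids. The spaces of $Sp_8$ and $\Omega_8^-$ have none \cite{Th}.

4. In a larger Suzuki group, $m_1$ is less than the number of Borel subgroups.
\end{proof}

\begin{lem}\label{central}
Let $K$ be the factor of type $A_{d-1}$ attached to a stable subsystem whose components are preserved by $y$, and let $Z=C_{\gen g}(K)$. Suppose that
\begin{enumerate}
\item[(i)] $d=2$, the roots are long and $Q\le q^2$; or
\item[(ii)] $d\ge3$ and the subsystem is $A_{d-1}^f\subset A_{df-1}$, or $A_2^3\subset E_6$ with $f=3$, the components being permuted cyclically.
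\end{enumerate}
Then $q-1$ divides $|Z|$.
\end{lem}

\begin{proof}
View $K$ as a quotient of $SL_d(Q)$. Let $P$ be the stabilizer of a point, with its natural map onto $\F_Q^*$. Note that $p>m>Q$. In case (i) let $R=R_P$. In case (ii) let $R$ consist of the rational points of the product of the root groups whose roots restrict on $\bK$ to the weight of that point. Then $PZ$ normalizes $R$. Also $R\not\le H$, because the conjugates of $R$ under $\gen{K,g}$ generate $L$. On the composition factors of $R$ outside $K$, the group $P$ acts through $c\in\F_Q^*$, by one of the scalars $c$, $c^q$, $c^{1+q}$.

Put $R_0=R\cap H$, and let $R_1/R_0$ be a minimal $PZ$-invariant subgroup of $N_R(R_0)/R_0$. The non-zero vector $o-e_{R_1}o$ is fixed by $PZ$. Its components under the characters of $R_1/R_0$ are permuted by $PZ$, in orbits of length divisible by $q-1$. Suppose that $q-1\nmid|Z|$. Then $Z$ is not transitive on such an orbit, and so $P$ acts on some vector of $S^Z$ through a character $\eta\ne1$ of $\F_Q^*$.

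The module induced from $\eta$ to $SL_d(Q)$ is simple, unless $d=2$ and $\eta^2=1$, when it has two halves interchanged by a Singer cycle of $PGL_2(Q)$ (see \cite{GT}). Let $\psi_1$ be a constituent that occurs in $S^Z$. An element of order $n$ of the Singer group acts semiregularly on points. So, if it preserves $\psi_1$, it acts on $\psi_1$ up to a scalar as a multiple of the regular representation of a cyclic group of order $n$. In the exceptional case $SL_2(8)$, only inner automorphisms preserve $\psi_1$.

Let $K'$ be the product of the conjugates of $K$. Take a $K'\gen g$-composition factor of $S^Z$ containing a simple $K'$-module $\psi=\psi_1\otimes\dots\otimes\psi_j$. Let $h$ generate the stabilizer of $\psi$ in $\gen g$, let $l$ be the length of the $h$-orbit of $K$, and let $n$ be the order of $h^l$ on $K$. Up to a scalar, $h$ acts on the corresponding part $\psi_1^{\otimes l}$ by
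\[
v_1\otimes\dots\otimes v_l\mapsto Av_l\otimes v_1\otimes\dots\otimes v_{l-1},
\]
where $A$ has every $n$th root of unity as an eigenvalue, with equal multiplicities. Now $\dim\psi_1\ge(q+1)/2>f\ge l$. So, if $l>1$, each $n$th root of unity is the eigenvalue of $h^l$ on some $v'\otimes v\otimes\dots\otimes v$, with $v\ne v'$ in an eigenbasis of $A$. The $l$ translates of such a tensor are independent. Hence, for every $l$, the spectrum of $h$ on $\psi$ contains a coset of the $ln$th roots of unity. As $h^{ln}\in Z$ acts trivially, the spectrum contains $1$. By Clifford's theorem $S^g\ne0$, a contradiction.
\end{proof}

\subsection{The primitive cases}

We call $L$, or a factor, \emph{primitive} if $y$ is inner and one of the following holds:
\begin{itemize}
\item the type is $A_{\ell-1}$ with $\ell$ prime, and $\pm w$ is a Coxeter element;
\item the type is $D_4$ and $w$ has characteristic polynomial $\Phi_{12}$, or it is $E_8$ and $w$ has characteristic polynomial $\Phi_{15}$ or $\Phi_{30}$;
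\item $\bG^{F_0}$ is ${}^2B_2(t)$, ${}^2G_2(t)$ or ${}^2F_4(t)$, and $\bT^{F_0}$ has order $t\pm\sqrt{2t}+1$, $t\pm\sqrt{3t}+1$ or $t^2+t+1\pm\sqrt{2t}(t+1)$ respectively.
\end{itemize}
In these cases there is no proper stable subsystem. So every non-trivial element of a stable cyclic subgroup of $\bT$ is regular. The group $T_0=\bT^{F_0}$ is cyclic. We say that $T=\bT^F$ is \emph{isolated} if it is cyclic and all its non-trivial elements are regular. This holds when $T$ is again one of the tori listed, and then a non-trivial $T_p$ is a Sylow subgroup. In this subsection we drop the index $1$ from the data of a factor.

\begin{lem}\label{const}
Let $V$ be a module in the unipotent blocks of $\bG^F$, with Brauer character $\varphi$.
\begin{enumerate}
\item $\varphi$ takes a constant integer value $a$ on the regular $p'$-elements of $T$.
\item If $t\in T$ is regular of order $p$ and $\theta\ne1$ is a character of $T_{p'}$, then the eigenspace $V_\theta$ is free over $\gen t$.
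\end{enumerate}
\end{lem}

\begin{proof}
For a regular $x\in T$ and an ordinary character $\chi$, we have $\chi(x)=\sum_\theta\langle\chi,R_\bT(\theta)\rangle\theta(x)$ \cite[\S7]{DL}. In a unipotent block only characters $\theta$ of $p$-power order contribute, which gives 1. In 2, the centralizer of $t$ is $T$, because $p\nmid|W|$. By \cite[Th\'eor\`eme 3.2]{BM}, the Brauer homomorphism at $t$ sends the sum of the unipotent blocks to the principal block of $T$. By Nagao's theorem, no summand of $V_\theta$ has a vertex containing $t$.
\end{proof}

Suppose that we are in a primitive case and that $y$ acts non-trivially on $V$, so that $a<\dim V$. Part 1 has two consequences.
\begin{enumerate}
\item[(A)] If $T$ is isolated, all non-trivial characters of $T_{p'}$ have the same multiplicity $b>0$, and the trivial one has multiplicity $b+a$.
\item[(B)] If the coset $t\gen y\subset T$ consists of regular $p'$-elements, then $t$ acts non-trivially on $V^y$. Indeed its trace there is $a$, while $\dim V^y=a+(\dim V-a)/|y|$.
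\end{enumerate}

For $L_2(8)$, $Sz(8)$ and $Sz(32)$ with $f>1$, we have $m=9$, $15$ and $25$, and there is no admissible $p$. We omit these groups from the next lemma.

\begin{lem}\label{regular}
In a primitive case with $f>1$, suppose that $T$ is isolated or that the type is $A$. Let $\theta$ be a complex character of $T$ whose $\gen g$-conjugates generate the group of characters trivial on $T_0$, and let $\theta'$ be its restriction to $T_{p'}$. Then the stabilizer of $\theta$ in $\gen g$ is $\gen y$. If $V$ is a $T\gen g$-module and $V_{\theta'}$ has a non-zero free $T_p$-summand, then $V^g\ne0$.
\end{lem}

\begin{proof}
Such a $\theta$ exists: in type $A$ use $x\mapsto\alpha([x,g])$ for a root $\alpha$. Suppose that $\sigma\in\gen g/\gen y$ has prime order $s$ and fixes $\theta$. Then $[T,\sigma]$ is a subgroup of $T_0$ of exponent dividing $s$, so $[T:C_T(\sigma)]\le s$. The orders of the tori allow this only for $L_2(4)$, $L_2(9)$ and the three groups just omitted.

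Let $\gen h$ be the stabilizer of $\theta'$ in $\gen g/\gen y$. It acts faithfully on the abelian group $T_p$, so it has a regular orbit there. The module $V_{\theta'}$ has a projective summand for $T_p\gen h$, which is $\F[T_p]$ twisted by a character of $\gen h$. So $h$ has a fixed vector in $V_{\theta'}$, and $g$ has one in $V$.
\end{proof}

\begin{pro}\label{prim}
The group $L$ is not primitive, and no factor of type $D_4$ is primitive.
\end{pro}

\begin{proof}
For $L$ we use $V=S$, extended by Lemma \ref{extend}. For a factor we use the module $V=Y$ of Lemma \ref{perm}, with $\Delta$ the class of Borel subgroups. Both lie in unipotent blocks and satisfy $V^g=0$.

\smallskip\noindent{\bf The case $f=1$.} Here $T$ is isolated and $V^{T_{p'}}=0$. If $p$ divides $|T|$, every composition factor of $V$ is projective, by Lemma \ref{const}(2). If not, (A) gives $\gen y=T$, so $p\equiv1\pmod{|T|}$. The order formula then shows that $p$ does not divide the order of the group. (Outside type $A$, $|T|$ is odd and so $p>2|T|$. The only prime divisors that large are $13$, $109$ and $331$, for $|T|=5$, $37$ and $151$ in $Sz(8)$, ${}^2F_4(8)$ and $E_8(2)$.) So the composition factors are projective in both cases. For $L$ this contradicts $H^1(L,S)\ne0$.

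For a factor of type $D_4$, $E_8$ or Ree, we obtain a non-trivial ordinary constituent $\chi$ of the permutation character with no $T$-fixed vector. If $a$ is its value on $T\setminus\{1\}$, then $\chi(1)=|a|(|T|-1)$. Also $a^2$ is at most $\langle R_\bT(1),R_\bT(1)\rangle$, which is $4$, $30$, $6$ and $12$ for ${}^3D_4$, $E_8$, ${}^2G_2$ and ${}^2F_4$. All non-trivial principal series degrees are larger than this allows \cite[\S13.9]{Ca2}.

\smallskip\noindent{\bf Types $D_4$, $E_8$ and Ree.} Passing to a subfield factor if necessary, we may assume that every prime divisor of $f$ divides $|y|$. By the previous case $f>1$. These primes do not divide the order of $w$, so $T$ is isolated. They divide $[T:T_0]$ and differ from $p$, so $\theta'\ne1$. Then $V^g\ne0$ by (A) and Lemmas \ref{const}(2) and \ref{regular}.

\smallskip In the remaining cases the group is $L$, and $f>1$.

\smallskip\noindent{\bf Suzuki groups, and type $A_{\ell-1}$ with $T$ isolated.} If $\theta'\ne1$, we conclude as above. Otherwise $T_p\ne1$, and $g$ acts on $T_p$ with order $f$. Apply (A) to a simple $\bG^F$-submodule $V$ of $S$, and put $e=[N_{\bG^F}(T):T]$. Then $e$ is $4$ or $\ell$, and $e\le|y|$.

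In the Brauer tree of the principal block, the non-unipotent characters label a single vertex. So $\varphi$ is a signed sum of distinct unipotent characters, and $|a|\le\sum_\chi\langle\chi,R_\bT(1)\rangle^2=e$. By Lemma \ref{const}(2), $b\ge p$. Thus $V^{T_{p'}}$ has dimension at least $p-e\ge f$. By the Green correspondence, at most one of its Jordan blocks for $T_p$ is not free. So $T_p$ has a Jordan block of size at least $f$ on $S^y$. The corresponding uniserial $T_p\gen g$-module has all characters of $\gen g/\gen y$ as composition factors. Hence $S^g\ne0$.

\smallskip\noindent{\bf Type $A_{\ell-1}$, with $w$ a Coxeter element and $\ell\mid f$.} The torus $T$ is split. All non-trivial characters of the unipotent radical of a point stabilizer occur in $S$, and $T$ has a regular orbit on them. So $S$ has a free $T$-summand, and Lemma \ref{regular} applies.

\smallskip\noindent{\bf Type $A_{\ell-1}$, with $-w$ a Coxeter element, $\ell\ge3$ and $\ell\mid f$.} By Lemma \ref{factors}(1) there is no subfield factor, so each prime divisor of $f$ divides $|y|$. Hence $f$ is odd, $\ell\mid q_0+1$, and $T$ is the diagonal torus of order $(q+1)^{\ell-1}$.

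Let $c$ generate the $\ell$-part of $\mu_{q+1}$, and put $t_0={\rm diag}(c^i)_{|i|<\ell/2}$. The $(q+1)/(q_0+1)$th power kills $y$ and sends $t_0$ to a regular element. By (B), some character of $T_{p'}$ occurring in $S^y$ is non-trivial on $t_0$. Since $t_0\in T_\ell\cap L=[T_\ell,g]$, this character is moved by $g$. If $f=\ell$, this gives $S^g\ne0$.

If $f>\ell$, choose a prime $z$ modulo which $-q_0$ has order $f$. It does not divide $|y|$. The eigenvalues of $g$ on the $z$-torsion of $T$ are $-q_0\omega$, with $\omega$ of order $\ell$. One of them has order $f$; let $t$ be an eigenvector for it. All non-trivial elements of $\gen{y,t}$ are regular. If $z\ne p$, then $t$ acts non-trivially on $S^y$, by (B). If $z=p$, then $S^y$ has a free $\gen t$-summand, by Lemma \ref{const}(2) applied to the character found above. In both cases the action of the Frobenius group $z{:}f$ on $S^y$ gives $S^g\ne0$.

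\smallskip\noindent{\bf Type $B_2$, with $f$ even.} The $2$-part of $g$ defines a Suzuki subfield factor. By Lemma \ref{factors}(4), $f$ is a power of $2$, $L=Sp_4(2^{f/2})$ and $m=5f$. For $f\le8$ there is no admissible $p$. For $f\ge16$, the torus $T$ is split. As $\sqrt q+1\equiv2\pmod5$, this Fermat number has a prime divisor $z\ne p$, and $z\ge17$. A regular $t\in T$ of order $z$ acts non-trivially on $S^y$ by (B), and it is inverted by $g^{f/2}$. So some character occurring in $S^y$ has stabilizer $\gen y$, and $S^g\ne0$.
\end{proof}

\subsection{The other cases}

{\bf Suzuki--Ree types.} In ${}^2B_2$ there is no other torus satisfying Lemma \ref{torus}(2). In ${}^2G_2(t)$ there is the torus of order $t+1$. Lemma \ref{factors}(1) for $A_1\tilde A_1$ shows that $t+1$ divides $|y|$, but the group has no element of order $4$. In ${}^2F_4(t)$ the other tori lie in $SU_3(t)$ or in $Sz(t)\times Sz(t)$ \cite{Sh}. The first is excluded by Lemma \ref{factors}(1). For the second, $|y|$ is odd, so there is a Suzuki factor, and $t=2$. But ${}^2F_4(2)$ has no regular element of order $5$.

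\medskip\noindent{\bf Type $A_{n-1}$, with $y$ inner and $w$ a Coxeter element.} Here $n$ is composite. For each divisor $1<h<n$, the subsystem $A_{n/h-1}^h$ is stable. By Lemma \ref{factors}(1), $f$ divides $h$, and $D=(q_0^n-1)/(q_0^h-1)$ divides $|y|$.

Suppose that $f>1$. Then $f$ is prime and $n$ is a power of $f$. Lemma \ref{central}, with $h=f$, gives $|y|\ge q_0^n-1$. So $q_0=2$ and $f\nmid|y|$. Thus $H$ contains the subfield factor $L_n(2)$, which is maximal in $L$ \cite{BGL}. It also contains $SL_{n/f}(q)$, a contradiction.

So $f=1$. Write $p=1+cD$ and $q^i-1=kp$, with $i\le n$, and put $u=kc$. Then $q^i=uD+k+1$ and $k\le u<q^h-1$. Reduction modulo $q^h$ gives $u+k+1=q^h$, and so
\[
q^{i-h}=1+u(D-1)/q^h .
\]
If $n>2h$, then $i>2h$ and $q^h$ divides $u+1$. If $n=2h$, then $q^{i-h}=u+1>q^h/2$. Both contradict $u<q^h-1$.

\medskip\noindent{\bf The other classical cases, without triality.} We first bound the rank.

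In type $A_{n-1}$ with $y$ inner and $w\notin W$, the subsystems used in Lemma \ref{factors}(1) leave only $A_2$ with $w=-1$. Let $y$ be outer. One of $w$ and $wy$ is a permutation, with at most one fixed point and with its other cycles of even lengths $2b$. On each cycle, some element of $\gen{w,y}$ acts as $-1$. An odd prime $\ell\mid b$ gives a stable $A_{\ell-1}^{2b/\ell}$, excluded by Lemma \ref{factors}(1). An even $b$, or two cycles with $b=1$, gives components $A_3$ on which $y$ is outer. So $n\le4$.

In types $B$, $C$ and $D$, a block whose size $b$ has an odd prime divisor $\ell$ gives a stable $A_{\ell-1}^{b/\ell}$, excluded by Lemma \ref{factors}(1). Three blocks of size $1$ are excluded by parts 1 and 2 of that lemma. In types $C$ and $D$, a block of size $b$ divisible by $4$ gives $C_4^{b/4}$ or $D_4^{b/4}$, and every union of blocks gives a stable subsystem. By parts 2 and 3, $y$ is inner and we are left with
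\[
B_2,\qquad C_3\ (2,1),\qquad D_4\ (2,1,1),\qquad C_4\text{ or }D_4\text{ with }(4)\text{ or }(2,2).
\]
The same argument shows that no factor has type $D_n$, $n\ge4$, without triality. As $D_n$ is stable in $B_n$, the only further case is $B_3$ with blocks $(2,1)$.

In each case we now apply Lemma \ref{central}(i).

\begin{itemize}
\item Let the type be $A_2$, $A_3$ or $B_2$, with $w=-1$ on $\bD$. Then $|y|$ divides $2(q_0+1)$, and a stable long $A_1$ has $|Z|\le2$. So either $q=2$ and $m\mid6$, or $q=3$ and $m=8$. The groups are $U_4(2)$, $L_3(3)$, $U_3(3)$, $L_4(3)$, $U_4(3)$ and $PSp_4(3)$. None has an admissible $p$.

\item Take the other cases of $A_3$ and $B_2$, or blocks $(2,2)$ or $(4)$. There is a stable long $A_1^b$, with $b=4$ for $(4)$ and $b=2$ otherwise. So $f\mid b$ and $q_0^b+1$ divides $|y|$. As $w^b=-1$ on $\bD$, we have $|Z|\le2$ in $A_3$ and $Z=1$ otherwise. If $b=4$ and $f=1$, then no prime divisor of $|L|$ exceeds $m=q^4+1$. In the other cases the lemma gives $q=2$, or $q=3$ in $A_3$. Then $5\mid m$, but no prime divisor of $|L|$ is $1$ modulo $5$.

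\item Let the blocks be $(2,1)$ or $(2,1,1)$. Then $f=1$, and $m$ divides $(q+1)(q^2+1)$. The block of size $2$ gives $(q^2+1)\mid m$ and $(q-1)\mid(q+1)$. So $q\le3$ and $5\mid m$, which leaves $L=P\Omega_8^-(3)$ and $p=41$. Here $g$ preserves two non-degenerate $6$-dimensional subspaces. Their stabilizers are distinct maximal subgroups of order prime to $41$, a contradiction.
\end{itemize}

\noindent{\bf Type $G_2$.} The long roots form a stable $A_2$. So $f=1$ and $\Phi_3(q)\mid m$. No prime divisor of $|L|$ exceeds $\Phi_3(q)$.

\medskip\noindent{\bf Type $D_4$ with triality.} If $y$ is inner, the characteristic polynomial of $w$ is $\Phi_{12}$, $\Phi_3^2$, $\Phi_6^2$ or $\Phi_2^2\Phi_6$. The first case is primitive. The others have a stable $A_2$, and Lemma \ref{factors}(1) excludes the last two. If $y$ is outer, its fixed roots form a stable $A_2$.

So $f=1$ and $\Phi_3(q)\mid m$, and $p$ must divide $\Phi_{12}(q)$. The integer $\Phi_{12}(q)/p$ is less than $\Phi_3(q)$ and congruent to $2q+2$ modulo $\Phi_3(q)$. So it equals $2q+2$. But it is odd.

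\medskip\noindent{\bf Types $F_4$, $E_6$, $E_7$ and $E_8$.} By the discussion of $D_4$ and Proposition \ref{prim}, on any factor of type $D_4$ the element $w_1$ has characteristic polynomial $\Phi_3^2$. We use the classes of $W$ listed in \cite{Ca1}.

In $F_4$ the long roots form a stable $D_4$.

In $E_6$ with $y$ outer, the fixed roots of $y$ form a stable $D_4$. If $y$ is inner, then $w$ preserves a $D_4$, or $-w$ has odd order, or $w\in W$ has polynomial $\Phi_9$. In the second case $w$ preserves an $A_2^3$ or an $A_4$, and $-1\in\gen w$, against Lemma \ref{factors}(1). In the third case $w$ permutes the components of an $A_2^3$ cyclically. So $f\mid3$, $|y|=\Phi_9(q_0)$ and $Z=1$. Lemma \ref{central}(ii) excludes $f=3$. If $f=1$, no prime divisor of $|L|$ exceeds $m$.

In $E_7$, the element $w$ preserves an $A_7$ or an $E_6$, since every element of $Sp_6(2)$ preserves a quadratic form. In the first case $(q^8-1)/(q-1)$ divides $m$, which is too large. In the second, $w$ acts on $E_6$ as an element of $-W(E_6)$, and the previous paragraph gives a stable $D_4$.

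In $E_8$ we have $\det w=1$, so the fixed space of $w$ on the root lattice modulo $2$ has even dimension. If it is non-zero, it contains a singular vector or is an anisotropic plane. This gives a stable $D_8$, or a stable $A_2$ on which $w=-1$, and both are excluded. So $\det(1-w)$ is odd. Apart from the primitive cases, the polynomials are as follows.
\begin{itemize}
\item $\Phi_{24}$, $\Phi_{12}^2$, $\Phi_6^4$, $\Phi_3^2\Phi_6^2$, $\Phi_3^2\Phi_{12}$ and $\Phi_6^2\Phi_{12}$. Each gives an excluded factor $D_4$, with polynomial $\Phi_{12}$ or $\Phi_6^2$.
\item $\Phi_{20}$, $\Phi_{10}^2$ and $\Phi_6\Phi_{18}$. Each gives a factor $A_4$ or $A_8$ excluded by Lemma \ref{factors}(1).
\item $\Phi_3\Phi_9$. A stable $A_8$ shows that $(q^9-1)/(q-1)$ divides $m$, which is too large.
\item $\Phi_3^4$ and $\Phi_5^2$.
\end{itemize}

We are left with these last two classes, and with a stable $D_4$ with polynomial $\Phi_3^2$ in $F_4$, $E_6$ or $E_7$. Each orbit of $w$ on the roots of this $E_8$ or $D_4$ spans a stable $A_2$ or $A_4$. Adding the orthogonal roots gives a stable subsystem
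\[
A_2\tilde A_2\subset F_4,\quad A_2^3\subset E_6,\quad A_2A_5\subset E_7,\quad A_2E_6\subset E_8\quad\text{or}\quad A_4^2\subset E_8 .
\]
The normalizer in $L$ of the corresponding subgroup is maximal \cite[Table 5.1]{LSS}. It is tame, since $p\nmid|W|$, so it equals $H\cap L$. Two orbits that span distinct non-orthogonal subsystems give two distinct conjugates of this maximal subgroup. This contradiction completes the proof of Theorem \ref{simple}. \qed

\section{The counterexample}\label{counter}

Gillibert and Ranieri \cite[Section 5]{GR} showed that an element of order $3$ does not suffice when $p\equiv2\pmod3$. In Theorem \ref{groups}, no order $m$ with $p\nmid m$ and $m\nmid p-1$ suffices.

Choose a finite field $\F_q$ of characteristic $p$ with an element $\zeta$ of order $m$. Consider the affine maps of $\F_q^2$ given by
\[
g(a,b)=(\zeta a,\zeta^{1-p}b),\qquad h_u(a,b)=(a+u^pb+u,\ b)\quad(u\in\F_q).
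\]
We have $gh_ug^{-1}=h_{\zeta u}$, so they generate a Frobenius group $G=\F_q\rtimes\gen g$. As $\zeta^{1-p}\ne1$, the element $g$ fixes only the origin. Every element of $G$ is some $h_u$ or is conjugate to a power of $g$. For $u\ne0$, the map $h_u$ fixes $(0,-u^{1-p})$ and moves the origin. So each element has a fixed point and $G$ has none. Hence $\Hl(G,\F_q^2)\ne0$.

\section{Appendix}

Cassels asked whether the Tate-Shafarevich group $\Sh(\A/k)$ is divisible in $H^1(k,\A)$. Let $\A^t$ be the dual variety. \c{C}iperiani and Stix \cite[Proposition 13]{CS} proved that $\Sh(\A/k)\subseteq\bigcap_np^nH^1(k,\A)$ if, for every $n$, the only everywhere locally trivial class of $H^1(k,\A^t[p^n])$ is zero. By Chebotarev's theorem, such classes come from $\Hl(\Gal(k(\A^t[p^n])/k),\A^t[p^n])$.

The hypothesis of Theorem \ref{main} says that some Galois element has all its eigenvalues on $\A[p]$ in $\F_p\setminus\{1\}$. This is invariant under isogeny, so it passes to $\A^t$. We obtain the corresponding corollary of \cite[Appendix]{GR} without its cohomological hypothesis.

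\begin{cor}
Under the hypothesis of Theorem \ref{main}, or that of Corollary \ref{frob}, the group $\Sh(\A/k)$ is $p$-divisible in $H^1(k,\A)$.
\end{cor}

\end{document}
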